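\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{propn}{Proposition}[section]
\newtheorem{thm}[propn]{Theorem}
\newtheorem{lemma}[propn]{Lemma}
\newtheorem{cor}[propn]{Corollary}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\newtheorem*{eg}{Example}

\newcommand{\Hil}{\mathsf{H}}
\newcommand{\Fock}{\mathcal{F}}
\newcommand{\e}[1]{\varepsilon(#1)}
\newcommand{\init}{\mathfrak{h}}
\newcommand{\noise}{\mathsf{k}}
\newcommand{\wh}{\widehat}
\newcommand{\khat}{{\wh{\noise}}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\vM}{\mathcal{M}}
\newcommand{\vN}{\mathcal{N}}
\newcommand{\Coc}{\mathcal{C}}
\newcommand{\al}{\alpha}
\newcommand{\si}{\sigma}
\newcommand{\Rplus}{\mathbb{R}_+}
\newcommand{\Comp}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ot}{\otimes}
\newcommand{\op}{\oplus}
\newcommand{\ges}{\geqslant}
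\newcommand{\les}{\leqslant}
\newenvironment{sbmatrix}
{\bigl[\begin{smallmatrix}}{\end{smallmatrix}\bigr]}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}

\begin{document}

\title[Polar decomposition of operator cocycles]{On The Polar
Decomposition Of Quantum Stochastic Operator Cocycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given of Wills' theorem that a Markov-regular
contraction cocycle on Fock space whose associated semigroups generate
a commutative von Neumann algebra factorises into a partially
isometric cocycle and a positive contraction cocycle. The factors come
from the polar decompositions of the individual operators, and no
stochastic calculus is used. Neither contractivity nor continuity is
needed for the factorisation. In the Markov-regular contractive case
one estimate shows that both factors are Markov-regular, after which
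their generators can be read off.
\end{abstract}

\maketitle

\section{Introduction}

Given an $E_0$-semigroup $\si$ on $B(\Hil)$ (\cite{Arv}), the
solutions $X = (X_t)_{t \ges 0}$ in $B(\Hil)$ of
\begin{equation} \label{cocycle}
X_0 = I, \qquad X_{r+t} = X_r \si_r(X_t) \quad (r,t \ges 0)
\end{equation}
are known as its \emph{left cocycles}. The case of interest in quantum
stochastic calculus is that of the CCR flow, ampliated by an initial
space $\init$. There the adapted contraction cocycles that are
\emph{Markov-regular} are the contractive solutions of
Hudson--Parthasarathy equations with bounded coefficient, and this
coefficient is called the stochastic generator (\cite{HP, LW1, LW2}).
Positive contraction cocycles were described by Bhat for $\init =
\Comp$ (\cite{Bha}), and by Wills for general $\init$ in the
Markov-regular case (\cite{Wil}). The latter paper culminates in the
following result (\cite[Theorem~5.1]{Wil}): if $X$ is a Markov-regular
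contraction cocycle, and the von Neumann algebra $\vM_X$ generated by
its associated semigroups is commutative, then $X$ is the product of a
cocycle of partial isometries and a cocycle of positive contractions.

Wills' proof, the only one of which we are aware, takes place at the
level of generators. The generators of positive cocycles are
characterised by means of the structure theory of completely positive
flows, and the generator of a square root is computed. The generators
of projection-valued and partially isometric cocycles are
characterised next. Finally a system of block operator equations is
solved, the solution is checked against the last of these
characterisations, and the partially isometric factor is obtained from
the corresponding stochastic differential equation.

In this paper we show that all of these steps can be omitted.
Commutativity of $\vM_X$ makes $X_r^* X_r$ commute with $\si_r(X_t)$,
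and so polar decomposition respects the product in~\eqref{cocycle}.
Hence both factors in $X_t = U_t |X_t|$ are cocycles, and their
Markov-regularity comes from the inequality $(1-x)^2 \les 1-x^2$ on
$[0,1]$. The second and third sections contain the whole proof,
starting from the definitions. The final section is a supplement, in
which we compute the generators of $U$ and $|X|$ and find that they
are the ones given in~\cite{Wil}. Wills' theorems on powers and on
positivity, which were steps towards the decomposition, are recovered
there along the way.

Several of the ingredients are known. The commutation property, and
the use of uniqueness of square roots to produce positive cocycles,
are in Propositions~2.4 and~4.1 of~\cite{Wil}. The polar decomposition
of a product was studied by Furuta for doubly commuting operators
(\cite{Fur}), and by Ito, Yamazaki and Yanagida in general
(\cite{IYY}); we prove the easy case that is needed. What is added
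here is the application of these ideas to the partially isometric
factor, and the estimate that gives regularity.

\subsection{Notational conventions}

The symbol $\ot$ is used for Hilbert space and von Neumann algebra
tensor products, and inner products are linear on the right. For a
Hilbert space vector $x$ we write $E_x$ for the map $u \mapsto u \ot
x$ on $\init$, and $E^x$ for its adjoint. The \emph{phase} of a
bounded operator $T$ is the unique bounded operator $W$ such that
\[
T = W|T| \quad \text{and} \quad \Ker W = \Ker |T|, \qquad \text{where
} |T| = (T^*T)^{1/2}.
\]
It is a partial isometry, and belongs to the von Neumann algebra
generated by $T$. Results from~\cite{Wil} are numbered as in the arXiv
version.

\section{Cocycles on Fock space}

Let $\init$ and $\noise$ be arbitrary Hilbert spaces. For an interval
$J \subset \Rplus$ write $\Fock_J$ for the symmetric Fock space over
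$L^2(J;\noise)$, and put $\Fock = \Fock_{\Rplus}$. The exponential
vectors $\e{f}$ of compactly supported step functions $f$ are total in
$\Fock$, and for each $r \ges 0$
\begin{equation} \label{split}
\init \ot \Fock \cong \init \ot \Fock_{[0,r[} \ot \Fock_{[r,\infty[},
\end{equation}
with $\e{f}$ corresponding to $\e{f|_{[0,r[}} \ot
\e{f|_{[r,\infty[}}$. Call an operator \emph{$r$-adapted} if it
belongs to the von Neumann algebra $B(\init \ot \Fock_{[0,r[}) \ot I$.
For $T \in B(\init \ot \Fock)$, the operator $\si_r(T)$ is obtained by
carrying $T$ over to $\init \ot \Fock_{[r,\infty[}$ with the unitary
shift $\Fock \to \Fock_{[r,\infty[}$, and then tensoring with the
identity on $\Fock_{[0,r[}$. By a \emph{cocycle} we mean a solution
of~\eqref{cocycle} in $B(\init \ot \Fock)$ with $X_t$ being
$t$-adapted for all $t$.

Write $T[f,g] := E^{\e{f}} T E_{\e{g}} \in B(\init)$. If $S$ is
$r$-adapted then it acts trivially on the third factor
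in~\eqref{split}, while $\si_r(T)$ acts trivially on the second.
Therefore
\begin{equation} \label{slices}
\begin{aligned}
\bigl(S \si_r(T)\bigr)[f,g] &= S[f',g'] \, T[f'',g''], \\
\bigl(\si_r(T) S\bigr)[f,g] &= T[f'',g''] \, S[f',g'],
\end{aligned}
\end{equation}
where $f' = f\ind_{[0,r[}$ and $f'' = f(\cdot + r)$, and likewise for
$g$.

The \emph{associated semigroups} of a cocycle $X$ are given by
\[
Q^{c,d}_t := X_t[c\ind_{[0,t[}, d\ind_{[0,t[}] \qquad (c,d \in \noise,
\ t \ges 0),
\]
the semigroup law being an instance of~\eqref{slices}. The cocycle is
\emph{Markov-regular} if $\norm{Q^{0,0}_t - I} \to 0$ as $t \to 0$,
and $\vM_X$ denotes the von Neumann algebra generated by all of the
$Q^{c,d}_t$. For step functions $f$ and $g$, applying~\eqref{slices}
at $t$ and at each earlier jump expresses $X_t[f,g]$ as a scalar
multiple of a product of operators $Q^{c,d}_s$. Thus $X_t[f,g] \in
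\vM_X$, so $X_t$ commutes with $\vM_X' \ot I$; that is,
\begin{equation} \label{in M}
X_t \in \vM_X \ot B(\Fock).
\end{equation}

\begin{lemma} \label{commute}
Let $S, T \in \vN \ot B(\Fock)$, where $\vN \subset B(\init)$ is a
commutative von Neumann algebra. If $S$ is $r$-adapted then it
commutes with $\si_r(T)$.
\end{lemma}

\begin{proof}
The operators $S[f',g']$ and $T[f'',g'']$ lie in $\vN$, so the two
right-hand sides in~\eqref{slices} agree for all $f$ and $g$.
\end{proof}

\section{Polar decomposition}

\begin{lemma}[cf.\ \cite{Fur, IYY}] \label{product}
Let $S, T \in B(\Hil)$ have phases $V$ and $W$, and suppose that
$S^*S$ commutes with $T$. Then $|ST| = |S||T|$, and the phase of $ST$
is $VW$.
\end{lemma}

\begin{proof}
The operator $|S|$ commutes with $T$ and $T^*$, hence with $|T|$ and
$W$. So $|S||T|$ is positive with square $T^*S^*ST$, and thus equals
$|ST|$. Moreover $ST = V|S|W|T| = VW|ST|$, and
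\[
\Ker VW = \Ker |S|W = \Ker W|S| = \Ker |T||S| = \Ker |ST|. \qedhere
\]
\end{proof}

\begin{thm} \label{main}
Let $X$ be a cocycle with $\vM_X$ commutative, and let $U_t$ be the
phase of $X_t$, so that $X_t = U_t|X_t|$.
\begin{enumerate}
\item[\textup{(a)}]
The partial isometries $U = (U_t)_{t \ges 0}$ and the positive
operators $|X| = (|X_t|)_{t \ges 0}$ form cocycles, with values in
$\vM_X \ot B(\Fock)$.
\item[\textup{(b)}]
If $X$ is a Markov-regular contraction cocycle then so are $U$ and
$|X|$.
\end{enumerate}
\end{thm}

\begin{proof}
(a) Both $U_t$ and $|X_t|$ lie in the von Neumann algebra generated by
$X_t$, so they are $t$-adapted and belong to $\vM_X \ot B(\Fock)$.
Both equal $I$ when $t=0$. Since $\si_r$ is a unitary conjugation
followed by an ampliation, $\si_r(X_t)$ has modulus $\si_r(|X_t|)$ and
phase $\si_r(U_t)$. By~\eqref{in M} and Lemma~\ref{commute}, $X_r^*
X_r$ commutes with $\si_r(X_t)$. Applying Lemma~\ref{product} to
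$X_{r+t} = X_r \si_r(X_t)$ gives
\[
|X_{r+t}| = |X_r| \, \si_r(|X_t|) \quad \text{and} \quad U_{r+t} = U_r
\si_r(U_t).
\]

\medskip\noindent
(b) Now $0 \les |X_t| \les I$, hence $(I-|X_t|)^2 \les I - X_t^*X_t$.
Also $U_t - X_t = U_t(I - |X_t|)$. So for any $\xi \in \init \ot
\Fock$
\begin{equation} \label{estimate}
\begin{aligned}
\norm{(U_t - X_t)\xi}^2 \les \norm{(I - |X_t|)\xi}^2
&\les \norm{\xi}^2 - \norm{X_t\xi}^2 \\
&\les 2 \re \ip{\xi}{(I - X_t)\xi},
\end{aligned}
\end{equation}
the last two expressions differing by $\norm{(I-X_t)\xi}^2$. Taking
$\xi = u \ot \e{0}$ for unit vectors $u \in \init$ shows that both
\[
U_t[0,0] - Q^{0,0}_t \quad \text{and} \quad I - |X_t|[0,0]
\]
have norm at most $(2\norm{I - Q^{0,0}_t})^{1/2}$. Thus $U_t[0,0]$ and
$|X_t|[0,0]$ converge to $I$ in norm as $t \to 0$.
\end{proof}

\begin{rem}
This completes the proof of \cite[Theorem~5.1]{Wil}. The question that
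opens Section~5 of that paper is posed for all contraction cocycles
with $\vM_X$ commutative, and answered there for the Markov-regular
ones; part~(a) answers it in general. For such a cocycle,
\eqref{estimate} also shows that weak continuity at $0$ passes from
$X$ to $U$ and $|X|$.
\end{rem}

\begin{eg}
It is not enough that the associated semigroups commute with one
another. As in~\cite{Wil}, consider $X_t = e^{tA} \ot I$, for which
they do commute, and take $A \in B(\init)$ with $A + A^* \les 0$.
Suppose that $X_t = V_t P_t$ for partial isometries $V_t$ and a
positive cocycle $P$. Then $P_t$ is bounded below, hence invertible,
so $V_t$ is unitary and $P_t = |e^{tA}| \ot I$. The cocycle identity
makes $|e^{tA}|$, and so also its square, a semigroup. Thus $e^{tA^*}
e^{tA} = e^{t(A+A^*)}$, and the coefficients of $t^2$ show that $A$
must be normal.
\end{eg}

\section{Generators of the factors}

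Nothing in this section is needed for Theorem~\ref{main}. Put $\khat =
\Comp \op \noise$ and $\wh{c} = (1,c)$ for $c \in \noise$, and let
$\Delta$ be the projection of $\init \ot \khat = \init \op (\init \ot
\noise)$ onto its second summand. Given finitely many $u_i \in \init$
and $c_i \in \noise$, set
\[
\zeta = \sum_i u_i \ot \wh{c}_i, \quad
\xi_t = \sum_i u_i \ot \e{c_i\ind_{[0,t[}}, \quad
\eta_t = \sum_i u_i \ot \wh{c}_i \ot \e{c_i\ind_{[0,t[}}.
\]

We quote two standard results. The first (\cite{LW1, LW2}) is that a
Markov-regular contraction cocycle $X$ is strongly continuous and
solves $dX_t = X_t F \, d\Lambda_t$ for a unique $F \in B(\init \ot
\khat)$, its \emph{generator}, and that
\begin{equation} \label{semigroups}
Q^{c,d}_t = \exp t \bigl( E^{\wh{c}} F E_{\wh{d}} + \ip{c}{d} I
\bigr).
\end{equation}
Hence $F$ determines $X$, and for a von Neumann algebra $\vN$ we have
$\vM_X \subset \vN$ exactly when $F \in \vN \ot B(\khat)$. Since the
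vectors $\zeta$ form a dense subspace, $F$ is in turn determined by
the following consequence of~\eqref{semigroups}:
\begin{equation} \label{derivative}
\ip{\zeta}{F\zeta} = \lim_{t \to 0} t^{-1} \ip{\xi_t}{(X_t - I)\xi_t}.
\end{equation}
The second is the quantum It\^o formula (\cite{HP},
\cite[Theorem~3.15]{Li1}). If $Y$ is another such cocycle, with
generator $G$, and $Z_s := X_s^* Y_s$, it gives
\begin{equation} \label{ito}
\ip{\xi_t}{(Z_t - I)\xi_t} = \int_0^t \ip{\eta_t}{(F^*Z_s + Z_sG +
F^*\Delta Z_s G)\eta_t} \, ds,
\end{equation}
with the operators on the right ampliated to $\init \ot \khat \ot
\Fock$.

Following~\cite{Li2} we write $F \lhd G := F + G + F\Delta G$. For
$F_j = \begin{sbmatrix} A_j & B_j \\ C_j & D_j - I \end{sbmatrix}$
this reads
\begin{equation} \label{series}
F_1 \lhd F_2 = \begin{bmatrix} A_1 + A_2 + B_1C_2 & B_1D_2 + B_2 \\
C_1 + D_1C_2 & D_1D_2 - I \end{bmatrix}.
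\end{equation}
For a commutative von Neumann algebra $\vN \subset B(\init)$, let
$\Coc(\vN)$ be the set of Markov-regular contraction cocycles with
values in $\vN \ot B(\Fock)$.

\begin{lemma}[cf.\ {\cite[Lemma~3.5]{Wil}}] \label{monoid}
If $X, Y \in \Coc(\vN)$ have generators $F$ and $G$, then $X^*$ and
$XY$ belong to $\Coc(\vN)$ and have generators $F^*$ and $F \lhd G$.
\end{lemma}

\begin{proof}
Both are cocycles by Lemma~\ref{commute}. Markov-regularity is clear
for $X^*$, and holds for $XY$ because $\norm{(X_tY_t -
X_t)E_{\e{0}}}^2 \les 2\norm{I - Y_t[0,0]}$. By~\eqref{derivative} the
generator of $X^*$ is $F^*$. Now divide~\eqref{ito} by $t$ and let $t
\to 0$. Since $\eta_t \to \zeta \ot \e{0}$ and the contractions $Z_s$
tend weakly to $I$, the generator of $X^*Y$ is $F^* \lhd G$. Replace
$X$ by $X^*$ to finish.
\end{proof}

For $\al \ges 0$ define $f_\al$ on $[0,1]$ by
\begin{equation} \label{taylor}
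x^\al - 1 = \al(x-1) + (x-1)^2 f_\al(x), \qquad f_\al(1) =
\tfrac{1}{2}\al(\al-1).
\end{equation}
This function is continuous if $\al > 0$. We take $0^0 = 0$, so that
$f_0 = -\ind_{\{0\}}$ and the zeroth power of a positive operator is
its support projection. For $\al > 0$ the next result is
\cite[Theorem~4.3]{Wil}.

\begin{propn} \label{powers}
Let $Y \in \Coc(\vN)$ be positive, and let $T - I$ be the bottom right
entry of its generator $H$. Then $0 \les T \les I$, and for each $\al
\ges 0$ the family $Y^\al = (Y_t^\al)_{t \ges 0}$ belongs to
$\Coc(\vN)$ and has generator
\[
H_\al := \al H + H \bigl( 0 \op f_\al(T) \bigr) H.
\]
\end{propn}

\begin{proof}
If $\sum_i u_i = 0$ then $\zeta \in \init \ot \noise$ and
$t^{-1}\norm{\xi_t}^2 \to \norm{\zeta}^2$, so~\eqref{derivative} gives
$\ip{\zeta}{T\zeta} = \lim t^{-1}\ip{\xi_t}{Y_t\xi_t}$. Hence $0 \les
T \les I$. Also $H = H^*$.

For $\al > 0$ the family $Y^\al$ is a cocycle because $Y_r$ and
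$\si_r(Y_t)$ are commuting positive operators, while $Y^0$ is the
phase of $Y$ and is covered by Theorem~\ref{main}. Markov-regularity
follows from Lemma~\ref{monoid}, since $Y_t^n \les Y_t^\al \les I$ for
any integer $n > \al$. The identities $f_1 = 0$ and $f_{n+1}(x) = n +
xf_n(x)$ give $H_1 = H$ and $H_{n+1} = H \lhd H_n$, so the same lemma
identifies the generator when $\al$ is a positive integer.

Now consider the positive functionals on $C[0,1]$ given by
\begin{align*}
\mu_t(f) &= t^{-1} \ip{(Y_t - I)\xi_t}{f(Y_t)(Y_t - I)\xi_t}, \\
\mu(f) &= \ip{H\zeta}{(0 \op f(T))H\zeta}.
\end{align*}
For $\al > 0$, \eqref{derivative} and~\eqref{taylor} show that $Y^\al$
has generator $H_\al$ if and only if $\mu_t(f_\al) \to \mu(f_\al)$ as
$t \to 0$, for all choices of the $u_i$ and $c_i$. We have this
convergence for $f_2 = 1, f_3, f_4, \ldots$, which span the
polynomials. In particular $\norm{\mu_t} = \mu_t(1)$ stays bounded, so
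by Weierstrass' Theorem we have it on all of $C[0,1]$.

Finally, for $0 < \al < 1$ the binomial series about $x=1$ shows that
$\al - 1 = f_\al(0) \les f_\al \les 0$. As $\al \to 0$ we have $f_\al
\to f_0$ pointwise, so $H_\al \to H_0$ strongly and boundedly. Since
also $Y_t^\al \to Y_t^0$ strongly, we may pass to the limit
in~\eqref{semigroups}.
\end{proof}

\begin{propn} \label{generators}
Let $X \in \Coc(\vN)$ have generator $F = \begin{sbmatrix} A & B \\ C
& D-I \end{sbmatrix}$. Let $N$ be the phase of $D$, and put
\[
b = (B + C^*D)(I + |D|)^{-1}, \quad a = \tfrac{1}{2}(A + A^* + C^*C -
bb^*), \quad L = b - C^*N.
\]
Then the generators of $|X|$ and $U$ are, respectively,
\[
G = \begin{bmatrix} a & b \\ b^* & |D| - I \end{bmatrix}
\quad \text{and} \quad
R = \begin{bmatrix} A - a - Lb^* & L \\ C - Nb^* & N - I
\end{bmatrix}.
\]
\end{propn}

\begin{proof}
By Theorem~\ref{main} both cocycles lie in $\Coc(\vN)$. Write their
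generators as $G = \begin{sbmatrix} a & b \\ b^* & T-I \end{sbmatrix}$
and $R = \begin{sbmatrix} K & L \\ M & N-I \end{sbmatrix}$, with
entries to be determined; we know that $a = a^*$ and $T \ges 0$. We
use Lemma~\ref{monoid} and~\eqref{series} repeatedly. From $|X|^2 =
X^*X$ we get
\[
T^2 = D^*D, \quad b(I + T) = B + C^*D, \quad 2a + bb^* = A + A^* +
C^*C,
\]
which gives $G$. From $U|X| = X$ and $X^*U = |X|$ we get
\[
N|D| = D, \quad M + Nb^* = C, \quad K + a + Lb^* = A, \quad C^*N + L =
b.
\]
Lastly $U^*U = |X|^0$, so Proposition~\ref{powers} yields $N^*N = I -
\ind_{\{0\}}(|D|)$. Thus $\Ker N = \Ker |D|$, and $N$ is the phase of
$D$.
\end{proof}

These are the generators constructed in Section~5 of~\cite{Wil}, when
the partial isometry that is left free there is taken to be the phase
of $D$. The characterisation of positive cocycles follows at once.

\begin{cor}[{\cite[Theorem~3.3]{Wil}}] \label{positive}
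For a Markov-regular contraction cocycle $X$ with generator $F =
\begin{sbmatrix} A & B \\ C & D-I \end{sbmatrix}$, these conditions
are equivalent\textup{:}
\begin{enumerate}
\item[\textup{(i)}]
Each $X_t$ is positive.
\item[\textup{(ii)}]
$F = F^*$, $D \ges 0$, and there is a commutative von Neumann algebra
$\vN$ with $F \in \vN \ot B(\khat)$.
\end{enumerate}
\end{cor}

\begin{proof}
(i $\Rightarrow$ ii) Taking adjoints in~\eqref{cocycle} shows that
$X_r$ commutes with $\si_r(X_t)$, so by~\eqref{slices} the associated
semigroups commute. As $(Q^{c,d}_t)^* = Q^{d,c}_t$, the algebra
$\vM_X$ is commutative. Now $X = |X|$, so $F = G$ in
Proposition~\ref{generators}.

\medskip\noindent
(ii $\Rightarrow$ i) In Proposition~\ref{generators} we have $|D| =
D$, $b = B$ and $a = A$. Thus $G = F$, and so $|X| = X$.
\end{proof}

\begin{rem}
In~\cite{Wil} this is proved for all locally bounded solutions of
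$dX_t = X_tF \, d\Lambda_t$. Such a solution is a cocycle
satisfying~\eqref{semigroups}, so either condition again makes $\vM_X$
commutative, and one can then reduce to the contractive case as
follows. Submultiplicativity gives a bound $\norm{X_t} \les \kappa
e^{\beta t}$. For unit vectors $x, y \in \Fock_{[0,t[} \subset \Fock$,
the operator $q = E^x X_t E_y \in \vM_X$ is normal, and
by~\eqref{slices} $q^n = E^{x'} X_{nt} E_{y'}$ for some unit vectors
$x'$ and $y'$. So $\norm{q}^n \les \kappa e^{\beta nt}$ for all $n$,
whence $\norm{q} \les e^{\beta t}$. Compressing to finite matrices
over $\vM_X$ and applying characters shows that $\norm{X_t}$ is the
supremum of these $\norm{q}$. Thus $(e^{-\beta t}X_t)_{t \ges 0}$ is a
contraction cocycle, and the only change in the generator is that $A$
becomes $A - \beta I$.
\end{rem}

\begin{thebibliography}{LW2}

\bibitem[Arv]{Arv}
W.~Arveson, \emph{Noncommutative dynamics and $E$-semigroups},
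Springer, New York, 2003.

\bibitem[Bha]{Bha}
B.\,V.\,R.~Bhat, \emph{Cocycles of CCR flows}, Mem. Amer. Math. Soc.
\textbf{149} (2001), no.~709.

\bibitem[Fur]{Fur}
T.~Furuta, \emph{On the polar decomposition of an operator}, Acta Sci.
Math. (Szeged) \textbf{46} (1983), 261--268.

\bibitem[HP]{HP}
R.\,L.~Hudson and K.\,R.~Parthasarathy, \emph{Quantum Ito's formula
and stochastic evolutions}, Comm. Math. Phys. \textbf{93} (1984),
301--323.

\bibitem[IYY]{IYY}
M.~Ito, T.~Yamazaki and M.~Yanagida, \emph{On the polar decomposition
of the product of two operators and its applications}, Integral
Equations Operator Theory \textbf{49} (2004), 461--472.

\bibitem[Li1]{Li1}
J.\,M.~Lindsay, \emph{Quantum stochastic analysis --- an
introduction}, in: Quantum independent increment processes~I, Lecture
Notes in Math. \textbf{1865}, Springer, Berlin, 2005, 181--271.

\bibitem[Li2]{Li2}
J.\,M.~Lindsay, \emph{Quantum stochastic Lie--Trotter product formula
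II}, arXiv:1707.05669.

\bibitem[LW1]{LW1}
J.\,M.~Lindsay and S.\,J.~Wills, \emph{Existence, positivity and
contractivity for quantum stochastic flows with infinite dimensional
noise}, Probab. Theory Related Fields \textbf{116} (2000), 505--543.

\bibitem[LW2]{LW2}
J.\,M.~Lindsay and S.\,J.~Wills, \emph{Markovian cocycles on operator
algebras adapted to a Fock filtration}, J. Funct. Anal. \textbf{178}
(2000), 269--305.

\bibitem[Wil]{Wil}
S.\,J.~Wills, \emph{On the generators of quantum stochastic operator
cocycles}, Markov Process. Related Fields \textbf{13} (2007),
191--211; arXiv:math-ph/0510040.

\end{thebibliography}

\end{document}
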